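\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{B_2^n}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\Snm}{\mathbb{S}^{nm-1}}
\newcommand{\M}{\operatorname{M}_{n,m}(\R)}
\newcommand{\K}{\mathcal{K}^n_{(o)}}
\newcommand{\vol}[1][n]{\operatorname{vol}_{#1}}
\newcommand{\Vol}{\operatorname{vol}_{nm}}
\newcommand{\PP}{\Pi^{\circ}_{Q,p}}
\newcommand{\G}{\Gamma_{Q,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Higher-Order $L^p$ Petty Inequality]{A Short Proof of the Higher-Order $L^p$ Petty Projection Inequality and Its Equality Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haddad, Langharst, Putterman, Roysdon and Ye proved an $L^p$ Petty projection inequality in the space of $n\times m$ matrices, and derived centroid and affine Sobolev inequalities from it. We give a short proof of their theorem, equality cases included, for all $p\geq 1$ and all admissible convex bodies. Both the inequality and the extremizers come from one identity and the Brunn--Minkowski theorem. The proof needs no smooth approximation, no topological argument and no previously known case of the inequality. We also include brief deductions of the centroid and Sobolev inequalities.
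\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among convex bodies of a given volume in $\R^n$, Euclidean balls have the least surface area. Petty \cite{Petty} found a stronger, affinely invariant statement: at a given volume, the polar projection body has the largest volume exactly for ellipsoids. Zhang \cite{Zhang} turned \textbf{Petty's projection inequality} into an affine $L^1$ Sobolev inequality. The $L^p$ forms of these two results are due to Lutwak, Yang and Zhang \cite{LYZ00,LYZ02}, and the asymmetric $L^p$ projection inequality is due to Haberl and Schuster \cite{HS}.

Continuing their work \cite{HLPRY1}, Haddad, Langharst, Putterman, Roysdon and Ye \cite{HLPRY} placed these inequalities in one family, indexed by a convex body $Q$. \emph{Throughout, we fix $n,m\in\mathbb N$, $p\geq1$, and a convex body $Q\subset\R^m$ containing the origin $o$, possibly on its boundary.} A convex body is a compact convex set with non-empty interior, and $h_Q$ is the support function of $Q$. Vectors in $\R^n$ are columns and vectors in $\R^m$ are rows, so that $\xi^tx\in\R^m$ when $\xi\in\R^n$ and $x$ lies in the space $\M\cong\R^{nm}$ of $n\times m$ matrices. We write $\B$ for the Euclidean unit ball and $\omega_n$ for its volume.

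We begin with the analytic form of their result. Here $p^*=np/(n-p)$, $a_{n,p}$ is the sharp constant in the Euclidean $L^p$ Sobolev inequality, and $d_{n,p}(Q)$ is given in \eqref{eq:d}.

\begin{theorem}[\cite{HLPRY}]\label{t:sobolev}
Let $p<n$. Let $f\neq0$ belong to $BV(\R^n)$ if $p=1$, and satisfy $f\in L^{p^*}(\R^n)$, $|\nabla f|\in L^p(\R^n)$ if $p>1$. Then
\begin{equation}\label{eq:sobolev}
d_{n,p}(Q)\left(\int_{\Snm}\left(\int_{\R^n}h_Q(\nabla f(z)^t\theta)^p\,dz\right)^{-\frac{nm}p}d\theta\right)^{-\frac1{nm}}\geq a_{n,p}\|f\|_{p^*}.
\end{equation}
For $p=1$, the extremal functions are exactly the multiples of characteristic functions of ellipsoids. For $p>1$, they are exactly
\[
f(z)=\pm\bigl(\alpha+|A(z-z_0)|^{\frac p{p-1}}\bigr)^{-\frac{n-p}p},\qquad \alpha>0,\ A\in GL_n(\R),\ z_0\in\R^n.
\]
\end{theorem}

This theorem, like the other inequalities of \cite{HLPRY}, is a consequence of a geometric one. Let $\K$ be the class of convex bodies in $\R^n$ with the origin in their interiors, and let $\sigma_K$ be the surface area measure of $K$.

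\begin{definition}
For $K\in\K$ and $x\in\M$, put
\[
N_K(x)=\int_{\s}h_Q(\xi^tx)^p\,h_K(\xi)^{1-p}\,d\sigma_K(\xi).
\]
The $(L^p,Q)$-polar projection body of $K$ is $\PP K=\{x:N_K(x)\leq1\}$.
\end{definition}

\noindent The constant in \eqref{eq:sobolev} is
\begin{equation}\label{eq:d}
d_{n,p}(Q)=(n\omega_n)^{\frac1p}\bigl(nm\Vol(\PP\B)\bigr)^{\frac1{nm}}.
\end{equation}
Our purpose is to give a simpler proof of the following, which is the main theorem of \cite{HLPRY}.

\begin{theorem}[\cite{HLPRY}]\label{t:petty}
Every $K\in\K$ satisfies
\[
\Vol(\PP K)\vol(K)^{\frac{nm}p-m}\leq\Vol(\PP\B)\vol(\B)^{\frac{nm}p-m}.
\]
Equality holds exactly for ellipsoids when $p=1$, and exactly for origin symmetric ellipsoids when $p>1$.
\end{theorem}

In \cite{HLPRY}, the inequality is proved by fiber symmetrization, approximation by smooth bodies, and the convergence of iterated Steiner symmetrals. The equality cases are the harder part. A topological degree argument produces a rank-one projection mapping $Q$ into itself. This reduces the question to $m=1$, where the equality theorems of Petty and of Haberl and Schuster are invoked.

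We know of two later proofs, each in a more general setting. Zhou, Ye and Zhang \cite{ZYZ} extend fiber symmetrization to Orlicz projection bodies. They characterize equality under a strict convexity hypothesis that excludes $p=1$. Mar\'in Sola \cite{MS} follows the short proof of Petty's inequality by Milman and Yehudayoff \cite[Section 8.2]{MY}, using $L^p$ sums of shadow systems and the Borell--Brascamp--Lieb inequality. That argument gives the inequality but does not address equality.

The proof below treats all $p$, $m$ and $Q$ at once, and it proves the case $m=1$ instead of assuming it. We compare $K$ with a Steiner symmetral through the integral of $e^{-N_K}$. If the integral does not change, then a certain convexity inequality must be an equality at \emph{every} point of an $m$-dimensional fiber. We may therefore test it at the vertex of the graph of $h_Q$. There, equality in the convexity inequality reads $h_Q(b)=h_Q(-b)=0$, which forces $b=o$ whatever $Q$ is. It follows that the midpoints of parallel chords of $K$ are coplanar. Thus maximizers are ellipsoids, and compactness gives the whole theorem.

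To our knowledge this treatment of equality is new. The other ingredients are not. The computation on the upper and lower graphs of $K$, and the convexity inequality applied to it, come from \cite{LYZ00} and, for matrices, from \cite{HLPRY}. Applying the Brunn--Minkowski inequality fiber by fiber is the mechanism of \cite{HLPRY1,HLPRY,MY}. Meyer and Reisner \cite{MR} for polar bodies, and Milman and Yehudayoff \cite{MY} for affine quermassintegrals, also pass from equality on fibers to an affine motion of chords. The two lemmas of Section~\ref{sec:geo} are classical, and we prove them for completeness.

The link between Theorems~\ref{t:petty} and~\ref{t:sobolev} is a \textbf{Busemann--Petty centroid inequality}. For a compact set $L\subset\M$ with the origin in its interior, the $(L^p,Q)$-centroid body $\G L\in\K$ is defined by
\[
h_{\G L}(\xi)^p=\frac1{\Vol(L)}\int_Lh_Q(\xi^tx)^p\,dx.
\]

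\begin{theorem}[\cite{HLPRY}]\label{t:centroid}
For every such $L$,
\[
\frac{\vol(\G L)}{\Vol(L)^{1/m}}\geq\frac{\vol(\G\PP\B)}{\Vol(\PP\B)^{1/m}}.
\]
Equality holds exactly when $L$ agrees, up to a null set, with a dilate of $\PP E$ for an origin symmetric ellipsoid $E$.
\end{theorem}

\noindent In \cite{HLPRY} this consequence is also stated for domains $L$ that need not contain the origin. The inequality extends to them by adjoining a small ball about $o$ and letting it shrink. We do not treat equality for such $L$, as Theorems~\ref{t:sobolev} and~\ref{t:petty} do not need it.

Section~\ref{sec:geo} collects the classical tools, and Section~\ref{sec:pre} records the basic properties of $N_K$. Theorems~\ref{t:petty} and~\ref{t:centroid} are proved in Section~\ref{sec:iso}, and Theorem~\ref{t:sobolev} in Section~\ref{sec:fun}.

\section{Geometric Background}\label{sec:geo}

The proof of Theorem~\ref{t:petty} uses the following textbook facts; see \cite{Sch}.

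The measure $\sigma_K$ is the image of $\mathcal H^{n-1}$ on $\partial K$ under the outer unit normal $n_K$. It gives positive mass to every open hemisphere, is unchanged when $K$ is translated, and is weakly continuous in $K$ for the Hausdorff metric. If $A\in GL_n(\R)$ and $H$ is continuous and positively $1$-homogeneous, the transformation rule for the vector area element gives
\begin{equation}\label{eq:area}
\int_{\s}H\,d\sigma_{AK}=|\det A|\int_{\s}H(A^{-t}\xi)\,d\sigma_K(\xi).
\end{equation}

For $v\in\s$, the Steiner symmetral $S_vK$ is obtained by sliding each chord of $K$ parallel to $v$ until its midpoint lies in $v^\perp$. It is a convex body with the same volume as $K$. For $0<r\leq R$, the class of convex bodies $K$ with $r\B\subseteq K\subseteq R\B$ is preserved by every $S_v$, and it is compact by Blaschke's selection theorem.

The Brunn--Minkowski theorem says that if $E,E'\subset\R^k$ are convex bodies of equal volume, then $\vol[k](\frac12E+\frac12E')\geq\vol[k](E)$, with equality only if $E'$ is a translate of $E$. We use it through a special case of the Pr\'ekopa--Leindler inequality and of its equality conditions, which are due to Dubuc \cite{Dubuc}.

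\begin{lemma}\label{l:PL}
Let $\psi,\varphi:\R^m\to[0,\infty)$ be convex functions tending to infinity at infinity. Suppose that
\begin{equation}\label{eq:PL}
\psi(a+s)+\psi(a-s)-2\varphi(s)\geq0\qquad\text{for all }a,s\in\R^m.
\end{equation}
Then $\int e^{-\psi}\leq\int e^{-\varphi}$. If the integrals are equal, there is one $a$ for which \eqref{eq:PL} is an equality for all $s$.
\end{lemma}

\begin{proof}
Both functions grow at least linearly, so the integrals are finite. Let $E_\lambda=\{(s,r):\psi(s)\leq r\leq\lambda\}$. Let $E'_\lambda$ and $G_\lambda$ be the corresponding sets for $s\mapsto\psi(-s)$ and for $\varphi$. For $\lambda>\min\psi$ these are convex bodies, and \eqref{eq:PL} gives $G_\lambda\supseteq\frac12E_\lambda+\frac12E'_\lambda$. Hence $\vol[m+1](G_\lambda)\geq\vol[m+1](E_\lambda)$. The inequality now follows from
\[
\int_{\R^m}e^{-\psi}=\int_0^\infty\vol[m+1](E_\lambda)\,e^{-\lambda}\,d\lambda
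\]
and the same formula for $\varphi$.

If the integrals are equal, then by continuity the volumes are equal for every $\lambda>\min\psi$. So $E'_\lambda$ is a translate of $E_\lambda$, and $G_\lambda$ is their average. The translation is horizontal, since both sets have their top at height $\lambda$. Thus
\[
E_\lambda-(a,0)=G_\lambda=E'_\lambda+(a,0)
\]
for some $a$. This vector translates the compact set of minimizers of $\varphi$ onto that of $\psi$, so it does not depend on $\lambda$. Letting $\lambda\to\infty$ gives $\psi(a+s)=\varphi(s)=\psi(a-s)$ for all $s$.
\end{proof}

The second lemma is the characterization of ellipsoids due to Bertrand and Brunn.

\begin{lemma}\label{l:BB}
Let $K\subset\R^n$ be a convex body. Suppose that for each $v\in\s$, the midpoints of the chords parallel to $v$ that meet the interior of $K$ lie in a hyperplane $H_v$. Then $K$ is an ellipsoid, and its center is the only point common to all the $H_v$.
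\end{lemma}

\begin{proof}
The statement is affinely invariant, so assume that $K$ has centroid $o$ and that $\int_Kzz^t\,dz$ is a multiple of the identity. The affine reflection $T$ in $H_v$ along $v$ maps $K$ onto itself. It fixes the centroid, so it is linear. It preserves $\int_Kzz^t\,dz$, so $TT^t=I$. Hence $H_v=v^\perp$ and $T$ is the orthogonal reflection in $v^\perp$. These reflections generate the orthogonal group, so $K$ is a ball centered at $o$.
\end{proof}

\section{Preliminaries on the Polar Projection Operator}\label{sec:pre}

\subsection{Invariance and continuity}
Put
\[
\Phi(s,r)=h_Q(s)^pr^{1-p}=r\,h_Q(s/r)^p,\qquad s\in\R^m,\ r>0.
\]
This is the perspective of the convex function $h_Q^p$, so it is non-negative, jointly convex and positively $1$-homogeneous. We have
\begin{equation}\label{eq:N}
\begin{split}
N_K(x)&=\int_{\s}\Phi(\xi^tx,h_K(\xi))\,d\sigma_K(\xi)\\
&=\int_{\partial K}\Phi\bigl(n_K(z)^tx,\,n_K(z)^tz\bigr)\,d\mathcal H^{n-1}(z).
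\end{split}
\end{equation}
The function $N_K$ is convex and positively $p$-homogeneous. It is positive at every $x\neq o$. Indeed, some $q\in Q$ has $xq^t\neq o$, and then $h_Q(\xi^tx)\geq\xi^txq^t>0$ on an open hemisphere. Polar coordinates give
\begin{equation}\label{eq:volume}
\Vol(\PP K)=\frac1{nm}\int_{\Snm}N_K^{-\frac{nm}p}=\frac1{\Gamma(1+\frac{nm}p)}\int_{\M}e^{-N_K}.
\end{equation}

\begin{proposition}\label{p:basic}
For $A\in GL_n(\R)$, we have $\PP(AK)=|\det A|^{-1/p}A\,\PP K$. The functional
\[
\mathcal P(K)=\Vol(\PP K)\vol(K)^{\frac{nm}p-m}
\]
is continuous on $\K$ and invariant under $GL_n(\R)$. For $p=1$ it is also translation invariant.
\end{proposition}

\begin{proof}
By \eqref{eq:area} and \eqref{eq:N}, $N_{AK}(Ax)=|\det A|N_K(x)$. This gives the formula. It also gives the linear invariance, because $x\mapsto Ax$ has determinant $(\det A)^m$ on $\M$. For $p=1$, $N_K$ depends only on $\sigma_K$.

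If $K_j\to K$ in $\K$, then $h_{K_j}^{1-p}\to h_K^{1-p}$ uniformly on $\s$ and $\sigma_{K_j}\to\sigma_K$ weakly. So $N_{K_j}\to N_K$ pointwise and, by convexity, uniformly on $\Snm$. Continuity follows from \eqref{eq:volume}.
\end{proof}

\subsection{The graph formula}\label{sec:graph}
Fix $K\in\K$ and $v\in\s$, and let $D$ be the orthogonal projection of $K$ onto $v^\perp$. There are concave functions $g_+,g_-$ on $D$ such that, with $g_0=\frac12(g_++g_-)$,
\begin{align*}
K&=\{u+\tau v:u\in D,\ -g_-(u)\leq\tau\leq g_+(u)\},\\
S_vK&=\{u+\tau v:u\in D,\ -g_0(u)\leq\tau\leq g_0(u)\}.
\end{align*}
These functions are locally Lipschitz on the relative interior of $D$. Following \cite{LYZ00}, we write $\langle g\rangle(u)=g(u)-\nabla g(u)^tu$ wherever $g$ is differentiable. This expression is linear in $g$, and concavity gives $\langle g_i\rangle\geq g_i(o)>0$ for $i\in\{+,-,0\}$.

Every $x\in\M$ has an orthogonal decomposition $x=y+vs$, where $s\in\R^m$ and $y$ belongs to the space $V$ of matrices with all columns in $v^\perp$. When $n=1$, both $D$ and $V$ are single points of unit mass, all gradients are zero, and the term $c$ below is absent.

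\begin{lemma}\label{l:graph}
Fix $y\in V$ and put $F_i(s)=\int_D\Phi(s-\nabla g_i^{\,t}y,\langle g_i\rangle)\,du$. These integrals are finite, and there is a number $c$, independent of $s$, such that
\[
N_K(y+vs)=c+F_+(s)+F_-(-s),\qquad N_{S_vK}(y+vs)=c+F_0(s)+F_0(-s).
\]
\end{lemma}

\begin{proof}
Split the boundary integral in \eqref{eq:N} into three non-negative parts. On the two graphs $z=u\pm g_\pm(u)v$ over the relative interior of $D$, we have $n_K\,d\mathcal H^{n-1}=(\pm v-\nabla g_\pm)\,du$, and
\[
(\pm v-\nabla g_\pm)^t(y+vs)=\pm s-\nabla g_\pm^{\,t}y,\qquad(\pm v-\nabla g_\pm)^tz=\langle g_\pm\rangle.
\]
Since $\Phi$ is $1$-homogeneous, the graphs contribute $F_+(s)$ and $F_-(-s)$. The rest of $\partial K$ consists of the chords over the relative boundary $\partial D$, where the normal of $K$ is almost everywhere the normal $n_D\in v^\perp$ of $D$. This part contributes
\[
c=\int_{\partial D}\Phi\bigl(n_D(u)^ty,\,n_D(u)^tu\bigr)\,\bigl(g_+(u)+g_-(u)\bigr)\,d\mathcal H^{n-2}(u).
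\]
For $S_vK$ we replace both $g_+$ and $g_-$ by $g_0$, which does not change $c$.
\end{proof}

\section{The $m$th-Order Isoperimetric Inequalities}\label{sec:iso}

\subsection{The Petty inequality}
The next lemma is the core of the proof. We keep the notation of Section~\ref{sec:graph}, and let $w=\frac12(g_+-g_-)$ be the height of the midpoint of a chord. Thus $g_\pm=g_0\pm w$.

\begin{lemma}\label{l:key}
For $K\in\K$ and $v\in\s$,
\[
\Vol(\PP K)\leq\Vol(\PP S_vK).
\]
If equality holds, then $w$ is affine on the relative interior of $D$. If in addition $p>1$, then $w(o)=0$.
\end{lemma}

\begin{proof}
Fix $y\in V$, and put $\psi(s)=N_K(y+vs)$ and $\varphi(s)=N_{S_vK}(y+vs)$. For $a,s\in\R^m$, the convexity of $\Phi$ shows that
\[
\delta_{a,s}=\Phi(s+a-\nabla g_+^{\,t}y,\langle g_+\rangle)+\Phi(s-a-\nabla g_-^{\,t}y,\langle g_-\rangle)-2\Phi(s-\nabla g_0^{\,t}y,\langle g_0\rangle)
\]
is non-negative at every $u\in D$ where $g_+$ and $g_-$ are differentiable. By Lemma~\ref{l:graph},
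\begin{equation}\label{eq:identity}
\psi(a+s)+\psi(a-s)-2\varphi(s)=\int_D(\delta_{a,s}+\delta_{a,-s})\,du\geq0.
\end{equation}
Lemma~\ref{l:PL} gives $\int e^{-\psi}\leq\int e^{-\varphi}$. Integrating over $y\in V$ and using \eqref{eq:volume} proves the inequality.

Suppose that equality holds. Then $\int e^{-\psi}=\int e^{-\varphi}$ for almost every $y$. Fix such a $y$. By Lemma~\ref{l:PL}, there is $a=a(y)$ for which \eqref{eq:identity} vanishes for all $s$. Hence, for $u$ outside one null set, $\delta_{a,s}(u)=0$ for all rational $s$, and by continuity for all $s\in\R^m$.

For such a $u$, choose $s=\nabla g_0(u)^ty$ and put $b=a-\nabla w(u)^ty$. The last term of $\delta_{a,s}(u)$ vanishes, leaving
\[
\Phi\bigl(b,\langle g_+\rangle(u)\bigr)+\Phi\bigl(-b,\langle g_-\rangle(u)\bigr)=0.
\]
So $h_Q(b)=h_Q(-b)=0$, and $b=o$ because $Q$ has non-empty interior. We have shown that
\[
\nabla w(u)^ty=a(y)\qquad\text{for almost every }u\in D.
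\]
This holds for almost every $y\in V$, and so for finitely many $y$ whose columns together span $v^\perp$. Therefore $\nabla w$ is constant almost everywhere. Being locally Lipschitz, $w$ is affine on the relative interior of $D$.

Finally let $p>1$, and keep $y$, $a$ and $u$ as above. Choose $e\in\R^m$ with $h_Q(e)=1$, and take $s=\nabla g_0(u)^ty+e$. Since $b=o$, the equation $\delta_{a,s}(u)=0$ becomes
\[
\langle g_+\rangle(u)^{1-p}+\langle g_-\rangle(u)^{1-p}=2\langle g_0\rangle(u)^{1-p}.
\]
As $r\mapsto r^{1-p}$ is strictly convex, $\langle g_+\rangle(u)=\langle g_-\rangle(u)$, that is, $\langle w\rangle(u)=0$. Since $w$ is affine, $\langle w\rangle(u)=w(o)$.
\end{proof}

We restate the main theorem in terms of the functional $\mathcal P$.

\medskip
\noindent\textbf{Theorem~\ref{t:petty} (The $m$th-order $L^p$ Petty inequality).}
\emph{For $K\in\K$ we have $\mathcal P(K)\leq\mathcal P(\B)$. Equality holds exactly when $K$ is an ellipsoid, which must be origin symmetric if $p>1$.}

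\begin{proof}
By Proposition~\ref{p:basic}, $\mathcal P$ equals $\mathcal P(\B)$ on all the ellipsoids in the statement.

Given $K$, choose $r,R>0$ with $r\B\subseteq K\subseteq R\B$. The continuous functional $\mathcal P$ attains its maximum on the compact class of convex bodies lying between these two balls. Let $K'$ be any maximizer. Each $S_vK'$ belongs to the class and has the same volume as $K'$, so $K'$ gives equality in Lemma~\ref{l:key} for every $v$. By Lemmas~\ref{l:key} and~\ref{l:BB}, $K'$ is an ellipsoid. If $p>1$, all the hyperplanes $H_v$ contain $o$, so $K'$ is centered at $o$. Hence
\[
\mathcal P(K)\leq\mathcal P(K')=\mathcal P(\B).
\]
If equality holds, then $K$ is itself a maximizer, and we may take $K'=K$.
\end{proof}

\subsection{The Busemann--Petty inequality}
The passage from projection bodies to centroid bodies is the duality argument of Lutwak \cite{Lutwak}, as used in \cite{LYZ00,HLPRY}. Put $\kappa=nm/(nm+p)$. If $N$ is continuous, positively $p$-homogeneous and positive on $\M\setminus\{o\}$, then polar coordinates show that its mean value over $\{N\leq\lambda^p\}$ is $\kappa\lambda^p$.

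\begin{proof}[Proof of Theorem~\ref{t:centroid}]
Let $C=\G L$, and choose $\lambda>0$ so that $L'=\lambda\PP C=\{N_C\leq\lambda^p\}$ has the same volume as $L$. The function $N_C$ is at most $\lambda^p$ on $L'\setminus L$ and exceeds $\lambda^p$ on $L\setminus L'$. By Fubini's theorem,
\begin{align*}
n\vol(C)=\int_{\s}h_C^p\,h_C^{1-p}\,d\sigma_C&=\frac1{\Vol(L)}\int_LN_C\\
&\geq\frac1{\Vol(L')}\int_{L'}N_C=\kappa\left(\frac{\Vol(L)}{\Vol(\PP C)}\right)^{\frac p{nm}},
\end{align*}
with equality exactly when $L=L'$ up to a null set. Applying Theorem~\ref{t:petty} to $C$ and rearranging, we get
\begin{equation}\label{eq:centroid}
\left(\frac{\vol(C)}{\omega_n}\right)^{\frac pn}\geq\frac\kappa{n\omega_n}\left(\frac{\Vol(L)}{\Vol(\PP\B)}\right)^{\frac p{nm}}.
\end{equation}
Equality holds in \eqref{eq:centroid} exactly when $C$ is an ellipsoid, origin symmetric if $p>1$, and $L$ is a dilate of $\PP C$ up to a null set. For $p=1$, centering $C$ does not change $\PP C$. So equality forces $L$ to have the stated form.

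Conversely, by Proposition~\ref{p:basic}, a set of that form agrees almost everywhere with $A\,\PP\B$ for some $A\in GL_n(\R)$. A change of variables shows that $\G$ commutes with $GL_n(\R)$. Since $\PP\B$ is invariant under the orthogonal group of $\R^n$, the body $\G\PP\B$ is a centered ball. Hence $C$ is a dilate of $A\B$, and $\PP C$ is a dilate of $A\,\PP\B$, so equality holds in \eqref{eq:centroid}. In particular it holds for $L=\PP\B$, which shows that \eqref{eq:centroid} is the asserted inequality.
\end{proof}

\section{Application to Sobolev Functions}\label{sec:fun}

Let $p<n$, and let $f$ be as in Theorem~\ref{t:sobolev}. For $f\in BV(\R^n)$ and a positively $1$-homogeneous function $H$, we read $\int H(\nabla f)$ as $\int H(dDf/d|Df|)\,d|Df|$. As in \cite{HLPRY}, we follow the method of Haddad, Jim\'enez and Montenegro \cite{HJM}. It uses the classical anisotropic Sobolev inequality, whose equality cases we need only in the Euclidean setting.

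\begin{lemma}\label{l:aniso}
For every $C\in\K$,
\begin{equation}\label{eq:aniso}
\int_{\R^n}h_C(\nabla f)^p\geq a_{n,p}^p\left(\frac{\vol(C)}{\omega_n}\right)^{\frac pn}\|f\|_{p^*}^p.
\end{equation}
For $C=\B$, equality holds exactly for the multiples of characteristic functions of balls if $p=1$, and for the functions $\pm(\alpha+\beta|z-z_0|^{\frac p{p-1}})^{-\frac{n-p}p}$ with $\alpha,\beta>0$ and $z_0\in\R^n$ if $p>1$.
\end{lemma}

\noindent For $p>1$, see \cite{CNV} for symmetric $C$ and for the equality cases, and \cite{VS} for general $C$. For $p=1$, see \cite{FMP}. The inequality is often stated for non-negative functions. To remove this restriction for a test function, apply it to $(f_+,C)$ and $(f_-,-C)$, add, and use $p\leq p^*$. General $f$ follow by approximation.

\begin{proof}[Proof of Theorem~\ref{t:sobolev}]
Put $N_f(x)=\int h_Q(\nabla f^tx)^p$. This function is convex and positively $p$-homogeneous. It is also positive away from $o$. Otherwise $f$ would have a non-positive derivative in some direction $xq^t\neq o$ with $q\in Q$. Its mollifications would then be monotone in that direction and lie in $L^{p^*}$, forcing $f=0$.

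So $L=\{N_f\leq1\}$ is a convex body with $o$ in its interior. By polar coordinates and \eqref{eq:d}, the left-hand side $\mathcal E(f)$ of \eqref{eq:sobolev} satisfies
\begin{equation}\label{eq:energy}
\mathcal E(f)^p=n\omega_n\left(\frac{\Vol(\PP\B)}{\Vol(L)}\right)^{\frac p{nm}}.
\end{equation}
Let $C=\G L$. Fubini's theorem, \eqref{eq:aniso}, \eqref{eq:centroid} and \eqref{eq:energy} give
\[
\kappa=\frac1{\Vol(L)}\int_LN_f=\int_{\R^n}h_C(\nabla f)^p\geq a_{n,p}^p\left(\frac{\vol(C)}{\omega_n}\right)^{\frac pn}\|f\|_{p^*}^p\geq\kappa\,\frac{a_{n,p}^p\|f\|_{p^*}^p}{\mathcal E(f)^p}.
\]
This is \eqref{eq:sobolev}.

If equality holds, then it holds in both \eqref{eq:centroid} and \eqref{eq:aniso}. The first gives $C=A\B+z_1$ with $A\in GL_n(\R)$, where $z_1=o$ if $p>1$. If $p=1$, then $z_1$ does not affect \eqref{eq:aniso}, because $Df(\R^n)=o$. So $f$ gives equality in \eqref{eq:aniso} for the body $A\B$. By a change of variables, $f\circ A$ gives equality for $\B$. Lemma~\ref{l:aniso} now shows that $f$ has the stated form.

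Conversely, if $f$ is radial, then $N_f=(n\omega_n)^{-1}\|\nabla f\|_p^p\,N_{\B}$, and \eqref{eq:energy} gives $\mathcal E(f)=\|\nabla f\|_p$. So the radial Euclidean extremals give equality in \eqref{eq:sobolev}. Both sides of \eqref{eq:sobolev} are translation invariant. Since $N_{f\circ A}(x)=|\det A|^{-1}N_f(Ax)$, both are multiplied by $|\det A|^{-1/p^*}$ when $f$ is replaced by $f\circ A$. Hence all the stated functions give equality.
\end{proof}

\end{document}
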